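\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbf z}
\newcommand{\HP}{\mathcal H_P}
\newcommand{\Nn}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks[1]

\title{\bfseries Singular Sets in Parabolic Homogenization\\
with Degenerate Correctors}
\author{Claude}
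\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We determine what becomes of the singular-set estimates of periodic
parabolic homogenization when the corrector matrix may degenerate.
Under a coarse-scale growth bound, the parabolic $n$-dimensional Hausdorff
measure of the singular set is $O(\eps^{-1})$, and its $r$-neighborhood has
volume $O(r^2/(r+\eps))$. Explicit smooth coefficients attain both bounds
in every dimension $n\ge2$. This gives a negative answer to a question of
Chen and to its elliptic counterpart, due to Lin and Shen. We characterize
the coefficients that attain the rate $\eps^{-1}$. In the positive
direction, the Hausdorff bound is uniform in $\eps$ under a finite-order
condition on the correctors that holds for an open dense set of smooth
coefficients, and no weaker open condition suffices. The proofs use
iterated cell averages, intersections of the nodal set with its
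translates, and transversality.
\end{abstract}
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}\label{sec:intro}

This paper concerns the nodal set $Z(u_\eps)=\{u_\eps=0\}$ and the singular
set $S(u_\eps)=\{u_\eps=0,\ \nabla_xu_\eps=0\}$ of a real solution of
\begin{equation}\label{eq:main}
\partial_tu_\eps-\dv(A_\eps\nabla u_\eps)=0,\qquad
A_\eps(x,t)=A\Bigl(\frac x\eps,\frac t{\eps^2}\Bigr),\qquad 0<\eps\le1.
\end{equation}
Chen \cite{Chen} bounded the Hausdorff measure of $S(u_\eps)$ uniformly in
$\eps$ when the corrector matrix is invertible, and asked whether
invertibility can be dispensed with. We show that it cannot, and we find
the optimal estimate without it. For smooth coefficients we then identify
the weakest open condition that can take its place, and prove that this
condition is generic.

Our hypotheses on $A$ are numbered as in \cite{Chen}.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
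\item \textbf{Ellipticity.} $A$ is a real symmetric $n\times n$ matrix with
$\lambda I\le A\le\Lambda I$, $\lambda>0$.
\item \textbf{Lipschitz continuity.}
$|A(y,s)-A(y',s')|\le L_0(|y-y'|+|s-s'|^{1/2})$.
\item \textbf{Periodicity.} $A$ is invariant under $\mathcal L\times T\Z$,
where $\mathcal L$ is a lattice of rank $n$ and $T>0$.
\end{enumerate}
Condition (A4) of \cite{Chen} normalizes the symmetric part of the
homogenized matrix $\widehat A$ to be $I$. Our estimates do not require it.

Write $L_A=\partial_s-\dv_y(A\nabla_y)$. Let $\chi=(\chi_1,\dots,\chi_n)$ be
the correctors: $\chi_k$ is periodic, has mean zero, and
$L_A(y_k+\chi_k)=0$. We call
\[
V_\xi(y,s)=\xi\cdot\bigl(y+\chi(y,s)\bigr)
\]
the \emph{corrected plane} of slope $\xi$. A slope $\xi\ne0$ is
\emph{rational} if $\mathcal L\cap\xi^\perp$ has rank $n-1$. Invertibility
of the corrector matrix $I+\nabla\chi$ is the following condition.
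\begin{enumerate}[label=\textup{(A5)},leftmargin=3em]
\item \textbf{Nondegeneracy.} For some $\mu>0$, we have
$|\nabla V_\xi|\ge\mu|\xi|$ on $\R^{n+1}$ for all $\xi$.
\end{enumerate}

Let $Q_r=B_r\times(-r^2,r^2)$. We consider solutions in $Q_6$ such that
\begin{equation}\label{eq:rough}
\Theta^*(u_\eps):=\sup_{|\sigma|\le4}
\frac{\int_{B_6\times[-36,\sigma]}u_\eps^2\dd x\dd t}
{\int_{B_{1/2}}u_\eps^2(x,\sigma)\dd x}\le\Theta_0<\infty,
\end{equation}
and we put $Z_\eps=Z(u_\eps)\cap Q_{1/2}$ and
$E_\eps=S(u_\eps)\cap Q_{1/2}$. Parabolic Hausdorff measure is denoted by
$\HP^n$, and $|Q(E,r)|$ is the volume of the parabolic $r$-neighborhood of
$E$. Theorems 1.1 and 1.2 of \cite{Chen} state that (A1)--(A5) imply
\begin{align}
\HP^n(E_\eps)&\le C(\Theta_0),\tag{H}\label{eq:H}\\
|Q(E_\eps,r)|&\le C(\Theta_0)r^2\qquad(0<r\le1).\tag{M}\label{eq:M}
\end{align}
We say that $A$ satisfies \eqref{eq:H}, or \eqref{eq:M}, if the estimate
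holds for every $\Theta_0$ with a constant independent of $\eps$ and
$u_\eps$. Without (A5), the following bounds hold.

\begin{theorem}\label{thm:upper}
Assume \textup{(A1)--(A3)}. If $u_\eps$ solves \eqref{eq:main} in $Q_6$
and satisfies \eqref{eq:rough}, then for $0<r\le1$,
\begin{equation}\label{eq:upper}
\HP^n(E_\eps)\le\frac C\eps,\qquad
|Q(E_\eps,r)|\le\frac{Cr^2}{r+\eps},\qquad
|Q(Z_\eps,r)|\le Cr,
\end{equation}
where $C=C(\Theta_0)$ does not depend on $\eps$.
\end{theorem}

The first two bounds are optimal. In particular, (A5) cannot be removed
from \cite[Theorem~1.1]{Chen}.

\begin{theorem}\label{thm:examples}
For every $n\ge2$ there is a $C^\infty$ matrix $A$ satisfying
\textup{(A1)--(A4)}, independent of time if $n\ge3$, with the following
property. For all small $\eps$, some entire solution of \eqref{eq:main}
satisfies \eqref{eq:rough} with $\Theta_0=\Theta_0(n)$, and
\begin{equation}\label{eq:lower}
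\HP^n(E_\eps)\ge\frac c\eps,\qquad
|Q(E_\eps,r)|\ge\frac{cr^2}{r+\eps}\qquad(0<r\le1).
\end{equation}
\end{theorem}

\begin{remark}
For $n\ge3$ these solutions are stationary, and
$\mathcal H^{n-2}(\{\nabla u_\eps=0\}\cap B_{1/2})\ge c\eps^{-2}$. Hence
invertibility cannot be removed from the elliptic Hausdorff estimate of
Lin and Shen either; this question goes back to \cite[p.~3148]{LS}. For
$n=2$ the coefficient has to depend on time, because (A5) is automatic for
time-independent planar coefficients \cite{LS,LS2}.
\end{remark}

The corrected planes decide whether a given coefficient attains the maximal
rate.

\begin{theorem}\label{thm:rate}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item Suppose that $\HP^n(S(V_\xi-b))>0$ for some rational $\xi$ and some
$b\in\R$. Then for small $\eps$ the solutions
$u_\eps=\eps(V_\xi(x/\eps,t/\eps^2)-b)$ satisfy \eqref{eq:rough} with
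$\Theta_0=\Theta_0(n)$, and \eqref{eq:lower} holds.
\item Otherwise $\HP^n(E_\eps)=o(\eps^{-1})$ as $\eps\to0$, uniformly over
the solutions that satisfy \eqref{eq:rough} with a given $\Theta_0$.
\end{enumerate}
\end{theorem}

Our positive results come from a decomposition of the singular set.
Outside a set that obeys \eqref{eq:M}, each singular point lies at the
center of a large block of cells on which the solution is almost a
corrected plane.

\begin{theorem}\label{thm:structure}
In the setting of Theorem~\ref{thm:upper}, let $0<\gamma<1$ and put
$U(y,s)=\eps^{-1}u_\eps(\eps y,\eps^2s)$. Then $E_\eps=E'\cup E''$, where
\begin{equation}\label{eq:good-part}
|Q(E',r)|\le C(\Theta_0,\gamma)r^2\qquad(0<r\le1),
\end{equation}
and for each $(x,t)\in E''$ there is $\xi\ne0$ such that, with
$\zeta=(x/\eps,t/\eps^2)$,
\begin{equation}\label{eq:near-plane}
|U-V_\xi+V_\xi(\zeta)|+|\nabla U-\nabla V_\xi|\le\gamma|\xi|
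\qquad\text{in }Q(\zeta,1/\gamma).
\end{equation}
\end{theorem}

Under (A5) the set $E''$ is empty for $\gamma<\mu$. Thus
Theorem~\ref{thm:structure} contains both estimates of \cite{Chen}.

To weaken (A5), let $\mathcal A$ be the space of smooth, symmetric,
positive definite, $\mathcal L\times T\Z$-periodic matrices with the
$C^\infty$ topology. A function has a \emph{crossing} at $\zeta$ if near
$\zeta$ it is a product $fg$ of smooth functions that vanish at $\zeta$ and
have linearly independent spatial gradients there. Let $J^k$ be the space
of polynomials in $(y,s)$ of parabolic degree at most $k$, and let
$j^k_\zeta w\in J^k$ be the Taylor polynomial of $w(\zeta+\cdot)$. The jets
of coefficients and solutions form the set
\[
\mathcal E_k=\bigl\{(a,p):a=a^T\in(J^k)^{n\times n},\ a(0)>0,\
p\in J^k,\ p(0)=0,\ j_0^{k-2}L_ap=0\bigr\}.
\]
Let $\mathcal C_k\subset\mathcal E_k$ consist of the pairs in which $p$ is
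the jet of a crossing at $0$, and let $\Sigma_k$ be the closure of
$\mathcal C_k$ in $\mathcal E_k$. This is a semialgebraic set depending
only on $n$ and $k$.
\begin{enumerate}[label=\textup{(A5$_k$)},leftmargin=3.5em]
\item \textbf{Nondegeneracy of order $k$.} For all $\zeta\in\R^{n+1}$ and
$|\xi|=1$,
\[
\Phi_k(A,\zeta,\xi):=
\bigl(j^k_\zeta A,\ j^k_\zeta(V_\xi-V_\xi(\zeta))\bigr)\notin\Sigma_k.
\]
\end{enumerate}
Condition (A5$_1$) is (A5). Condition (A5$_2$) asks that $\nabla^2V_\xi$
have rank at least three wherever $\nabla V_\xi$ and $\partial_sV_\xi$ both
vanish. Truncation maps $\Sigma_{k+1}$ into $\Sigma_k$, so each condition
implies the next.

\begin{theorem}\label{thm:generic}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item If $A\in\mathcal A$ satisfies \textup{(A5$_k$)} for some $k$, then it
satisfies \eqref{eq:H}.
\item Condition \textup{(A5$_{4n}$)} holds on an open dense subset of
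$\mathcal A$, whereas \textup{(A5)} fails on a nonempty open subset.
\item If $A\in\mathcal A$ satisfies no \textup{(A5$_k$)}, then it is a
limit in $\mathcal A$ of coefficients to which
Theorem~\ref{thm:rate}\textup{(i)} applies. Hence \eqref{eq:H} holds on a
neighborhood of $A$ if and only if $A$ satisfies some \textup{(A5$_k$)}.
\item Estimate \eqref{eq:M} holds on a neighborhood of $A\in\mathcal A$ if
and only if $A$ satisfies \textup{(A5)}.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (iii) and (iv) describe the interiors of the sets on which
\eqref{eq:H} and \eqref{eq:M} hold. They do not decide these estimates at
every boundary point. Our examples are neither scalar nor real analytic,
and we do not know whether \eqref{eq:H} can fail within those classes.
\end{remark}

For a fixed elliptic operator with smooth coefficients, measure bounds for
singular and critical sets are due to Han--Hardt--Lin \cite{HHL} and to
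Hardt, M.~and T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHHON}. They
count zeros on two-dimensional slices, using the stability of finite
multiplicity. Chen--Wang \cite{CW} recently applied this method to heat
flows at large times. Naber--Valtorta \cite{NV} obtained Minkowski bounds
for Lipschitz coefficients by a covering argument based on frequency
pinching. The parabolic counterpart is due to Hallgren--Koirala--Ma
\cite{HKM}. Following \cite{Chen}, we use it below the scale $\eps$,
together with the doubling inequalities of
Escauriaza--Fern\'andez--Vessella \cite{EFV}.

In elliptic homogenization, uniform nodal bounds were proved by Lin--Shen
\cite{LS19} and quantified by Kenig--Zhu--Zhuge \cite{KZZ}. The last
estimate in \eqref{eq:upper} is a parabolic analogue. Critical sets were
treated in \cite{LS,LS2}. The work closest to ours is \cite{Chen}, which
carries the turning estimate and stopping cover of \cite{LS} over to
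parabolic equations. It also shows, by means of the linked rings of
Briane--Milton--Nesi \cite{BMN}, that \eqref{eq:M} can fail for $n=3$. We
take from that example the idea of repeating a singular point along
$\mathcal L\cap\xi^\perp$. The singular points exhibited there form a null
set for $\HP^3$, which is why \eqref{eq:H} was left open.

Our argument has three ingredients. First, difference quotients along the
periods are again solutions, a fact exploited by Moser--Struwe \cite{MS}
and Armstrong--Kuusi--Smart \cite{AKS}. It follows that an iterated cell
average of $u_\eps$ is bounded in $C^N$, which makes the method of
\cite{HHL,HHHON} available even for measurable $A$. Second, near a zero at
which $u_\eps$ is not almost linear at scale $r$, the nodal set of the
average meets one of its translates by $O(r)$ transversally. The total area
of such intersections is bounded, so there are $O(r^{-n})$ such places.
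This step replaces the turning estimate and the stopping cover. Third, we
construct coefficients by prescribing a solution and solving for $A$, in
the spirit of Calabi \cite{Cal} and Briane--Milton--Treibergs \cite{BMT}.
Genericity follows from a transversality argument of the kind used by
Uhlenbeck \cite{Uhl}.

Sections~\ref{sec:averages} and \ref{sec:nonflat} treat the scales above
$\eps$. Section~\ref{sec:measure} proves Theorems~\ref{thm:upper} and
\ref{thm:structure}. Section~\ref{sec:examples} proves
Theorems~\ref{thm:examples} and \ref{thm:rate}; the examples in it do not
depend on the preceding sections. Section~\ref{sec:smooth} proves
Theorem~\ref{thm:generic}. Appendix~\ref{sec:appendix} contains two
algebraic lemmas.

\subsection{Notation and definitions}\label{sec:notation}

The parabolic distance is $d_P((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}$. Its
open balls are $Q(\z,r)$, its Hausdorff measures are $\HP^k$, and
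$Q(E,r)=\bigcup_{\z\in E}Q(\z,r)$. Euclidean Hausdorff measure is
$\mathcal H^k$. For $\z=(x,t)$ we set
\[
Q^-(\z,r)=B(x,r)\times(t-r^2,t],\qquad
T_{\z,r}u(y,s)=u(x+ry,t+r^2s).
\]
The symbol $\nabla$ is the spatial gradient. Degrees, homogeneity and the
vanishing order $\ord$ are parabolic, so that time counts twice. The
parabolic length of a space-time multi-index $\alpha$ is $[\alpha]$.
Quotients with zero denominator are infinite. For a $C^1$ map $F$ into
$\R^p$, the set $\Reg F$ consists of the zeros at which the full
differential of $F$ has rank $p$.

Let $\Nn(E,r)$ be the largest number of points of $E$ at mutual distances
at least $r$. Then $\Nn(E,r/2)\le C\Nn(E,r)$, and
\begin{equation}\label{eq:packing}
|Q(E,r)|\asymp r^{n+2}\Nn(E,r),\qquad
\HP^k(E)\le C\liminf_{r\to0}r^k\Nn(E,r).
\end{equation}
We also use the content
$\mathfrak h(E)=\inf\{\sum_i\rho_i^n:E\subset\bigcup_iQ(\z_i,\rho_i),\
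\rho_i\le1\}$, which has the same null sets as $\HP^n$.

Fix a basis $\ell_1,\dots,\ell_n$ of $\mathcal L$. Let $Y$ be the closed
cell spanned by the vectors $(\ell_i,0)$ and $(0,T)$, and let
$\T=\R^{n+1}/(\mathcal L\times T\Z)$. Constants may depend on
$n,\lambda,\Lambda,L_0,\mathcal L,T$ and $\Theta_0$. In
Sections~\ref{sec:examples} and \ref{sec:smooth} they may depend on $A$.

A function is \emph{$a$-caloric} if $\partial_tv=\dv(a\nabla v)$, where $a$
is constant. Besides classical interior regularity, we need two results of
Geng--Shen. They extend from unit periods to ours by a linear change of
variables.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item Let $u_j$ be locally uniformly bounded solutions of \eqref{eq:main},
with $\eps_j\to0$ and with matrices $A_j$ that satisfy (A1) and (A3) with
the same data. Then a subsequence converges locally uniformly to an
$a$-caloric function. Here $a$ lies in a fixed compact set $\mathfrak A$ of
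symmetric positive definite matrices. This is \cite[Theorem~3.6]{GS}
combined with the De Giorgi--Nash--Moser estimate.
\item Assume (A1)--(A3) and $L_Aw=0$ in $Q(\zeta,R)$. Then $w$ is
$d_P$-Lipschitz in $Q(\zeta,R/2)$ with constant
$CR^{-1}\sup_{Q(\zeta,R)}|w|$ \cite[Theorem~1.2]{GS}.
\end{enumerate}

\section{Cell averages and large-scale doubling}\label{sec:averages}

In this section and the next we assume only (A1) and (A3). The function
$u=u_\eps$ solves \eqref{eq:main} in $Q_6$, satisfies \eqref{eq:rough}, and
is normalized by $\int_{B_6\times[-36,4]}u^2=1$. We write
$M(\z,r)=\sup_{Q(\z,r)}|u|$.

\begin{lemma}\label{lem:normalization}
We have
\begin{equation}\label{eq:normalization}
\sup_{Q_2}|u|\le C,\qquad
\int_{B_{1/2}}u^2(x,t)\dd x\ge c\quad(|t|<4).
\end{equation}
\end{lemma}

\begin{proof}
Let $I(\sigma)=\int_{B_6\times[-36,\sigma]}u^2$. On $B_2\times[-4,\sigma]$,
the supremum of $|u|$ and a parabolic H\"older seminorm of some exponent
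$\beta>0$ are at most $CI(\sigma)^{1/2}$. This gives the first bound. For
$-4\le\sigma-h\le\sigma\le4$, it also gives
\[
I(\sigma)\le\Theta_0\int_{B_{1/2}}u^2(x,\sigma)\dd x
\le CI(\sigma-h)+Ch^\beta I(\sigma).
\]
For a fixed small $h$ we absorb the last term and iterate. Thus
$I(-4)\ge c$, and \eqref{eq:rough} yields the second bound.
\end{proof}

Let $\mathsf Mw(x,t)=|Y|^{-1}\int_Yw(x+\eps y,t+\eps^2s)\dd y\dd s$. For an
integer $N\ge2$, to be chosen in each application, put
$\bar w=\mathsf M^Nw$.

\begin{lemma}\label{lem:average}
Let $w$ solve \eqref{eq:main} in $Q(\z,2r)$, with $|w|\le1$ and
$r\ge C_N\eps$. Then $\bar w\in C^N(Q(\z,r))$, and in $Q(\z,r)$,
\begin{equation}\label{eq:average}
|w-\bar w|\le C_N(\eps/r)^\beta,\qquad
|\partial^\alpha\bar w|\le C_Nr^{-[\alpha]}\quad(|\alpha|\le N).
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $\z=0$ and $r=1$. The first bound follows from H\"older
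continuity. For the second, set
\[
D_iw=\frac{w(x+\eps\ell_i,t)-w(x,t)}\eps\quad(1\le i\le n),\qquad
D_0w=\frac{w(x,t+\eps^2T)-w(x,t)}{\eps^2}.
\]
These are solutions by (A3). We claim that if $1\le\rho<\rho'\le2$ and
$\eps$ is small in terms of $\rho'-\rho$, then every solution in
$Q_{\rho'}$ satisfies
\begin{equation}\label{eq:difference}
\sup_{Q_\rho}|D_iw|\le C(\rho,\rho')\sup_{Q_{\rho'}}|w|
\qquad(0\le i\le n).
\end{equation}
By local boundedness and Caccioppoli's inequality, it suffices to bound
$D_iw$ in $L^2$ by the $L^2$ norm of $\nabla w$ on a slightly larger
cylinder. This is immediate for $i\ge1$. For $g=D_0w$, the equation gives
\[
g=\dv G,\qquad
G(x,t)=\eps^{-2}\int_t^{t+\eps^2T}(A_\eps\nabla w)(x,t')\dd t'.
\]
Let $\eta$ be a space-time cutoff with $0\le\eta\le1$. Caccioppoli's
inequality for $g$ gives $\int\eta^8|\nabla g|^2\le C\int\eta^6g^2$. Hence
\[
\int\eta^4g^2=-\int G\cdot(\eta^4\nabla g+4\eta^3g\nabla\eta)
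\le C\|G\|_{L^2(\operatorname{supp}\eta)}\Bigl(\int\eta^4g^2\Bigr)^{1/2},
\]
and \eqref{eq:difference} follows.

The operator $\mathsf M$ is the product of the commuting averages
$\mathsf M_0,\dots,\mathsf M_n$ along the edges of the cell. They satisfy
$(\ell_i\cdot\nabla)\mathsf M_i=D_i$ and $T\partial_t\mathsf M_0=D_0$. So
each derivative of $\bar w$ of order at most $N$ is a fixed linear
combination of averages of iterated difference quotients of $w$. At most
$N$ applications of \eqref{eq:difference} finish the proof.
\end{proof}

In particular, if $u_j\to v$ as in (G1), then $\bar u_j\to v$ in
$C^{N-1}_{\rm loc}$. This leads to a short proof of doubling above the
scale $\eps$; compare \cite[Theorem~1.3]{Chen}.

\begin{proposition}\label{prop:doubling}
There are an integer $m$ and constants $K,C$ such that
\[
0<M(\z,R)\le C(R/r)^mM(\z,r)
\qquad(\z\in\overline{Q_1},\ K\eps\le r\le R\le1).
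\]
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of functions on $Q_2$ that satisfy
\eqref{eq:normalization} and are $a$-caloric for some $a\in\mathfrak A$.
It is compact in $C^\infty(Q_2)$. Its members are analytic in $x$ and
nonzero on each time slice, so they vanish to finite order at every point.
By compactness there are $m$ and $c>0$ with
$\sum_{[\alpha]\le m}|\partial^\alpha v|\ge2c$ on $\overline{Q_1}$ for all
$v\in\mathcal V$. Take $N=m+2$. By (G1) and Lemma~\ref{lem:average}, the
same sum for $\bar u$ is at least $c$ when $\eps$ is small. We may assume
this, since $K\eps\le1$.

Fix $\z$, and put $M(r)=M(\z,r)$ and
\[
\omega(r)=\sum_{[\alpha]\le m}r^{[\alpha]}|\partial^\alpha\bar u(\z)|
\ge cr^m\qquad(r\le1).
\]
For $r\le1/2$, Taylor's formula and \eqref{eq:average} give
$\sup_{Q(\z,r)}|\bar u|\le\omega(r)+Cr^{m+1}\le C\omega(r)$. If $K$ is
large, the first bound in \eqref{eq:average} now yields
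\[
M(r)\le C\omega(r)+2^{-m-1}M(2r)\qquad(K\eps\le r\le1/2).
\]
Since $\omega(2r)\le2^m\omega(r)$, the quotient $q=M/\omega$ satisfies
$q(r)\le C+q(2r)/2$. It is bounded on $[1/2,1]$, and therefore on
$[K\eps,1]$. Conversely, \eqref{eq:average} at radius $r/2$ gives
$\omega(r)\le CM(r)$. It remains to note that
$\omega(R)\le(R/r)^m\omega(r)$.
\end{proof}

Let $\mathcal P$ be the compact set of polynomials $P$ of degree at most
$m$ that are $a$-caloric for some $a\in\mathfrak A$ and have
$\sup_{Q_1}|P|=1$.

\begin{lemma}\label{lem:blowup}
Let $u_j$ be solutions as above, with matrices $A_j$ and parameters
$\eps_j$. Let $\z_j\in\overline{Q_1}$, $r_j\to0$, $\eps_j/r_j\to0$, and
$M_j=\sup_{Q(\z_j,r_j)}|u_j|$. Along a subsequence, there is
$P\in\mathcal P$ such that, for every $N\ge2$,
\[
M_j^{-1}T_{\z_j,r_j}u_j\to P\ \text{ in }C^0_{\rm loc}(\R^{n+1}),\qquad
M_j^{-1}T_{\z_j,r_j}\bar u_j\to P\ \text{ in }C^1_{\rm loc}(\R^{n+1}).
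\]
\end{lemma}

\begin{proof}
The rescaled solutions have parameter $\eps_j/r_j$. By
Proposition~\ref{prop:doubling}, they are bounded by $CR^m$ on $Q_R$ for
$1\le R\le1/r_j$. The limit supplied by (G1) has the same growth, so it is
a polynomial of degree at most $m$. Lemma~\ref{lem:average} gives the
convergence of the averages.
\end{proof}

\section{Covering the nonflat zeros}\label{sec:nonflat}

A zero $\z\in Q_1$ of $u$ is \emph{$\delta$-flat at scale $r$} if
\begin{equation}\label{eq:flat}
\sup_{(y,s)\in Q_1}|T_{\z,r}u(y,s)-r\xi\cdot y|<\delta M(\z,r)
\qquad\text{for some }\xi\in\R^n.
\end{equation}
Let $Z_{\delta,r}$ be the set of zeros in $Q_1$ that are not. No gradient
of $u$ enters this definition, and accordingly the next estimate needs no
condition on the correctors.

\begin{theorem}\label{thm:nonflat}
For each $\delta\in(0,1/2]$ there are $K$ and $C$ such that, for
$K\eps\le r\le1$,
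\[
\Nn(Z(u)\cap Q_1,r)\le Cr^{-n-1},\qquad
\Nn(Z_{\delta,r},r)\le Cr^{-n}.
\]
\end{theorem}

\begin{proof}
We prove both bounds at once. Let $p=1$ for the first and $p=2$ for the
second.

\emph{Step 1. Localization.}
If the bound fails, there are solutions $u_j$, scales $r_j$ with
$\eps_j/r_j\to0$, and $r_j$-separated subsets $X_j$ of the sets in question
with $r_j^{n+2-p}\#X_j\to\infty$. As $\#X_j\le Cr_j^{-n-2}$, we have
$r_j\to0$. We may assume that $u_j\to v\in\mathcal V$. We shall reach a
contradiction by showing that each $\z_0\in\overline{Q_1}$ has a
neighborhood $O$ with
\begin{equation}\label{eq:local-count}
\limsup_{j\to\infty}r_j^{n+2-p}\#(X_j\cap O)<\infty.
\end{equation}
This is clear if $v(\z_0)\ne0$. Otherwise let $P_0$ be the lowest nonzero
homogeneous part of the Taylor series of $v$ at $\z_0$. It is a nonconstant
$a$-caloric polynomial, and in particular $P_0(\cdot,0)\not\equiv0$.

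\emph{Step 2. Finitely many test maps.}
Let $\mathcal K$ consist of the $P\in\mathcal P$ with $P(0)=0$. If $p=2$,
we also require $\sup_{Q_1}|P-\xi\cdot y|\ge\delta$ for all $\xi$. This set
is compact, and its members have degree at least $p$. For $P\in\mathcal K$
define
\[
\mathsf F_Pw=w\quad(p=1),\qquad
\mathsf F_Pw(y,s)=\bigl(w(y,s),\,w(y+h_P,s)\bigr)\quad(p=2).
\]
By Lemma~\ref{lem:polynomials}(ii) and (iii), we can arrange that
$\Reg\mathsf F_PP\ne\varnothing$ and, if $p=2$, that $P_0(h_P,0)\ne0$. The
implicit function theorem gives $R_P,\gamma_P,c_P>0$ such that
\begin{equation}\label{eq:stable-piece}
\|w-P\|_{C^1(Q_{2R_P})}<\gamma_P\quad\Longrightarrow\quad
\mathcal H^{n+1-p}(\Reg\mathsf F_Pw\cap Q_{R_P})\ge c_P.
\end{equation}
Finitely many of the neighborhoods on the left cover $\mathcal K$. Let
$\mathcal K_0$ be the set of their centers, and let
$R=\max_{\mathcal K_0}R_P$. None of these choices involves $N$.

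\emph{Step 3. An upper bound for the area.}
For $P\in\mathcal K_0$ put $F_{P,j}=\bar u_j$ if $p=1$, and
\[
F_{P,j}(x,t)=\Bigl(\bar u_j(x,t),\
\frac{\bar u_j(x+r_jh_P,t)-\bar u_j(x,t)}{r_j}\Bigr)\qquad\text{if }p=2.
\]
Near $\z_0$ these maps converge in $C^{N-2}$, to $v$ and to
$(v,h_P\cdot\nabla v)$ respectively. The Taylor series of $v$ and
$h_P\cdot\nabla v$ at $\z_0$ have no common nonunit factor. Indeed, the
lowest homogeneous part of such a factor would divide both $P_0$ and
$h_P\cdot\nabla P_0$, which Lemma~\ref{lem:polynomials}(i) excludes. We now
fix $N$ so large that Lemma~\ref{lem:area} applies for every
$P\in\mathcal K_0$. It provides a neighborhood $O'$ of $\z_0$ with
\begin{equation}\label{eq:total-area}
\limsup_{j\to\infty}\sum_{P\in\mathcal K_0}
\mathcal H^{n+1-p}(\Reg F_{P,j}\cap O')<\infty.
\end{equation}

\emph{Step 4. A lower bound near each point.}
If $\z_j\in X_j$, every limit in Lemma~\ref{lem:blowup} belongs to
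$\mathcal K$. Hence, for all large $j$ and all $\z\in X_j$, the normalized
rescaling of $\bar u_j$ at $(\z,r_j)$ satisfies the hypothesis of
\eqref{eq:stable-piece} for some $P\in\mathcal K_0$. The dilation
$(y,s)\mapsto(r_jy,r_j^2s)$ has singular values $r_j,\dots,r_j,r_j^2$, so
it multiplies $(n+1-p)$-dimensional area by at least $r_j^{n+2-p}$.
Therefore
\[
\sum_{P\in\mathcal K_0}
\mathcal H^{n+1-p}\bigl(\Reg F_{P,j}\cap Q(\z,Rr_j)\bigr)\ge cr_j^{n+2-p}
\qquad(\z\in X_j).
\]
The cylinders $Q(\z,Rr_j)$, $\z\in X_j$, have overlap bounded independently
of $j$. Summing over $X_j\cap O$, where $\z_0\in O\Subset O'$, we obtain
\eqref{eq:local-count} from \eqref{eq:total-area}.
\end{proof}

Since $\Nn(E,r/2)\le C\Nn(E,r)$, the first bound extends to
\begin{equation}\label{eq:nodal-large}
\Nn(Z(u)\cap Q_1,r)\le Cr^{-n-1}\qquad(\eps\le r\le1).
\end{equation}

\section{Microscopic estimates and the measure bounds}\label{sec:measure}

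From now on we assume (A1)--(A3). For $\z=(x,t)$ let
\[
\Theta(w,\z,r)=\frac{\int_{Q^-(\z,4r)}w^2}{r^2\int_{B(x,r)}w^2(\cdot,t)}.
\]
The following two results hold for solutions of $L_Aw=0$ under (A1) and
(A2). Their constants depend only on $n,\lambda,\Lambda,L_0$ and
$\Theta_1$.
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=3em]
\item If $w$ is a solution in $Q^-(\z,4)$ and $\Theta(w,\z,1)\le\Theta_1$,
then $\Theta(w,\z,r)\le C$ for $0<r\le1$. See \cite[Theorems~2 and 3]{EFV},
and \cite[Lemma~3.1]{Chen} for this formulation.
\item Let $w$ be a solution in $Q_5$ with
\[
\sup_{|\sigma|\le2}\frac{\int_{B_5\times[-25,\sigma]}w^2}
{\int_{B_{1/2}}w^2(\cdot,\sigma)}\le\Theta_1.
\]
Then $|Q(Z(w),r)\cap Q_{1/4}|\le Cr$ and $|Q(S(w),r)\cap Q_{1/4}|\le Cr^2$
for $0<r\le c$ \cite[Theorem~1.4]{HKM}.
\end{enumerate}
We combine them as in \cite[Proposition~8.3]{Chen}.

\begin{proposition}\label{prop:micro}
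In the setting of Theorem~\ref{thm:upper}, for all $\z$ and
$0<r\le\rho\le\eps$,
\begin{equation}\label{eq:micro}
\Nn(Z_\eps\cap Q(\z,\rho),r)\le C(\rho/r)^{n+1},\qquad
\Nn(E_\eps\cap Q(\z,\rho),r)\le C(\rho/r)^n.
\end{equation}
In particular, $\HP^n(E_\eps\cap Q(\z,\rho))\le C\rho^n$.
\end{proposition}

\begin{proof}
First let $\eps\ge\eps_0$, and allow the constants to depend on $\eps_0$.
Let $\z_0=(x_0,t_0)\in Q_{1/2}$ and $|t|\le1$. Since
$B_{1/2}\subset B(x_0,1)$, condition \eqref{eq:rough} gives
$\Theta(u,(x_0,t),1)\le\Theta_0$. By (L1), $\Theta(u,(x_0,t),r)\le C$ for
$r\le1$. Local boundedness then shows that
$\int_{B(x_0,2r)}u^2(\cdot,t)\le C\int_{B(x_0,r)}u^2(\cdot,t)$. For
$h\le1/2$ and $|t-t_0|\le2h^2$ we obtain
\[
\int_{B(x_0,5h)\times[t_0-25h^2,t]}u^2\le\int_{Q^-((x_0,t),8h)}u^2
\le Ch^2\int_{B(x_0,h/2)}u^2(\cdot,t).
\]
So (L2) applies to $T_{\z_0,h}u$, and gives \eqref{eq:micro} for the
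cylinder $Q(\z_0,h/8)$. By covering, \eqref{eq:micro} holds for all $\z$
and all $\rho\le1$.

A nonzero $a$-caloric polynomial does not vanish identically on any time
slice. Hence $\Theta^*$ is bounded on $\mathcal P$. By
Lemma~\ref{lem:blowup}, there is $K\ge4$ such that
$\Theta^*(T_{\z,r}u)\le C$ for $\z\in Q_1$ and $K\eps\le r\le1/K$. If
$\eps\le K^{-2}$, we apply the first part to $T_{\z,K\eps}u$, whose
parameter is $1/K$. This proves \eqref{eq:micro} for $\z\in Q_{1/2}$ and
$\rho\le2\eps$, which implies the general case. If $\eps>K^{-2}$, the first
part applies directly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $r\ge\eps$, both volume bounds follow from \eqref{eq:nodal-large} and
\eqref{eq:packing}. For $r\le\eps$, cover $Z_\eps$ by $C\eps^{-n-1}$
cylinders of radius $\eps$ and use \eqref{eq:micro} in each. We get
$\Nn(Z_\eps,r)\le Cr^{-n-1}$ and $\Nn(E_\eps,r)\le C\eps^{-1}r^{-n}$. Now
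apply \eqref{eq:packing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\delta\le1/2$ be small, and let $K\ge2/\gamma$ be at least the
constant of Theorem~\ref{thm:nonflat}. Define $E''$ as the set of points of
$E_\eps$ that are $\delta$-flat at some scale in $[K\eps,1]$, and put
$E'=E_\eps\setminus E''$. Theorem~\ref{thm:nonflat} gives
$\Nn(E',r)\le Cr^{-n}$ for $K\eps\le r\le1$, and hence for $\eps\le r\le1$.
By \eqref{eq:micro}, this bound persists for $r<\eps$. This proves
\eqref{eq:good-part}.

Let $\z\in E''$, and let $r$ and $\xi$ be as in \eqref{eq:flat}. Then
$0<M(\z,r)\le2r|\xi|$. Put $R=r/\eps\ge K$ and $w=U-V_\xi+V_\xi(\zeta)$. We
have $L_Aw=0$ and $w(\zeta)=0$. Since $\chi$ is bounded,
$|w|\le(2\delta R+C)|\xi|$ on $Q(\zeta,R)$. By (G2), the Lipschitz constant
of $w$ on $Q(\zeta,R/2)$ is at most $C(\delta+K^{-1})|\xi|$, where $C$ does
not depend on $\delta$ or $K$. Thus \eqref{eq:near-plane} holds once
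$C(\delta+K^{-1})(1+\gamma^{-1})\le\gamma$.
\end{proof}

\section{Counterexamples and the maximal rate}\label{sec:examples}

\subsection{Rational slopes}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\textup{(i)}]
Since $u_\eps\to\xi\cdot x$ uniformly, $\Theta^*(u_\eps)$ tends to a
dimensional constant. The set $S=S(V_\xi-b)$ is invariant under the lattice
$(\mathcal L\cap\xi^\perp)\times T\Z$ of $\xi^\perp\times\R$, and
$S(u_\eps)$ is its parabolic dilate by $\eps$. So for small $\eps$, every
point of $(\xi^\perp\times\R)\cap Q_{1/4}$ lies within distance $C\eps$ of
$E_\eps$. It follows that
\begin{equation}\label{eq:one-point}
\Nn(E_\eps,r)\ge cr^{-n-1}\qquad(\eps\le r\le1).
\end{equation}
So far we have used only that $S\ne\varnothing$.

Choose a bounded $S_0\subset S$ with $\HP^n(S_0)>0$. Then
$\mathfrak h(S_0)>0$ and $\Nn(S_0,\rho)\ge\mathfrak h(S_0)\rho^{-n}$ for
$\rho\le1$. The set $S\cap Q_{1/(2\eps)}$ contains at least $c\eps^{-n-1}$
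translates of $S_0$ at mutual distances at least one. After dilation,
$\HP^n(E_\eps)\ge c\eps^{-1}$ and $\Nn(E_\eps,r)\ge c\eps^{-1}r^{-n}$ for
$r\le\eps$. Together with \eqref{eq:one-point} and \eqref{eq:packing}, this
gives \eqref{eq:lower}.
\end{proof}

\subsection{A time-independent example in dimension three}
\label{sec:elliptic-example}

Choose a smooth $2\pi$-periodic function $\varphi$ with
$\varphi(\tau)=\tau$ on $[-1,1]$ and $|\varphi'|<1$ on the rest of
$[-\pi,\pi]$. This is possible because $2\pi-2>2$. Define
\begin{gather*}
h_1(y_3)=3-\tfrac14\cos y_3-\tfrac12\varphi(y_3),\qquad
h_2(y_3)=-3+\tfrac14\cos y_3-\tfrac12\varphi(y_3),\\
V(y)=y_3+h_1(y_3)\cos y_1+h_2(y_3)\cos y_2.
\end{gather*}
Then $h_1>0>h_2$. On $[-1,1]$ we have $h_i'<0$ and $h_ih_i''>0$. Moreover
\[
|h_1'|+|h_2'|=\max\{|\varphi'|,\tfrac12|\sin y_3|\}\le1.
\]
Consequently $q:=\partial_3V\ge0$, and modulo $2\pi\Z^3$ the zero set of
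$q$ is the segment $\Gamma=\{(0,0)\}\times[-1,1]$. As
$h_1+h_2=-\varphi$,
\begin{equation}\label{eq:segment}
V=0\quad\text{and}\quad\nabla V=0\qquad\text{on }\Gamma.
\end{equation}

Define a symmetric matrix $A$ by $a_{12}=0$ and, for $i=1,2$,
\[
a_{ii}=\frac{h_ih_i''+K_1q}{h_i^2},\qquad
a_{i3}=\frac{K_1\sin y_i}{h_i},\qquad
a_{33}=1+\frac{K_2\,\theta(y_1,y_2)}q.
\]
Since $h_ih_i''>0$ near the zero set of $q$, we can fix $K_1$ so large that
$a_{11},a_{22}>0$ everywhere. There is then a small $\rho>0$ such that
$\sum_{i\le2}a_{i3}^2/a_{ii}<1$ whenever $(y_1,y_2)$ lies within distance
$2\rho$ of $2\pi\Z^2$. Let $\theta\ge0$ be smooth and periodic, equal to
zero within distance $\rho$ of $2\pi\Z^2$ and to one beyond distance
$2\rho$. Then $\theta/q$ is smooth. For large $K_2$ we have
$a_{33}>\sum_{i\le2}a_{i3}^2/a_{ii}$ everywhere. Thus $A$ is smooth,
periodic and positive definite. Finally,
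\[
A\nabla V=\bigl(-h_1''\sin y_1,\ -h_2''\sin y_2,\
q-K_1\sin^2y_1-K_1\sin^2y_2+K_2\theta\bigr).
\]
This field is divergence free, because
$\partial_3q=h_1''\cos y_1+h_2''\cos y_2$. Hence $V=V_{e_3}$. By
\eqref{eq:segment}, $S(V)$ contains $\Gamma\times\R$, which has positive
$\HP^3$ measure.

\subsection{An example in dimension two}\label{sec:planar-example}

In this subsection primes denote $\partial_{y_1}$ and dots denote
$\partial_s$. Choose a smooth $g(y_1,s)>0$, with periods $2\pi$ and $1$,
such that $g=1$ for $1/3\le s\le2/3$ and
\[
g=2-\sin y_1+(1-2s)(1-\cos y_1)\qquad(|s|\le1/4).
\]
For $|s|\le1/4$ we have
\[
g''-\dot g=2+\sin y_1-(1+2s)\cos y_1\ge2-\sqrt{13/4}>0.
\]
So there is a smooth function $\kappa$ on $[-2/5,2/5]$ that vanishes on
$[-1/4,1/4]$ and satisfies $\dot\kappa<\min_{y_1}(g''-\dot g)/g$. Extend it
to a smooth $1$-periodic function, and put $h=e^\kappa g$. Then
$h''-\dot h>0$ for $|s|\le2/5$. Let $\beta(s)\ge0$ be smooth, $1$-periodic,
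supported in $(1/3,2/3)+\Z$, and so large on $[2/5,3/5]$ that
$a:=(h''-\dot h+\beta)/h$ is positive everywhere. Set
\[
V=y_1+h(y_1,s)\cos y_2,\qquad
A=\begin{pmatrix}1+\beta^2/a&\beta\sin y_2\\ \beta\sin y_2&a\end{pmatrix}.
\]
The matrix is positive definite, since $\det A\ge a>0$. At times when
$\beta=0$,
\[
\dv(A\nabla V)=(h''-ah)\cos y_2=\dot h\cos y_2.
\]
At the remaining times $h$ and $a$ do not depend on $y_1$, and
\[
\dv(A\nabla V)=(\beta-ah)\cos y_2=\dot h\cos y_2.
\]
Thus $L_AV=0$ and $V=V_{e_1}$. For $|s|\le1/4$ we have $h(0,s)=2$ and
$h'(0,s)=-1$. Therefore $S(V-2)$ contains $\{0\}\times[-1/4,1/4]$, which
has positive $\HP^2$ measure.

We also record that $\det(I+\nabla\chi)$ changes sign. By reflection
symmetry $\chi_2$ is odd in $y_2$. Hence $V_{e_2}=0$ on $\{y_2=0\}$ and
$V_{e_2}=\pi$ on $\{y_2=\pi\}$. The function $V_{e_2}$ is periodic in $y_1$
and $s$, so the strong maximum principle and Hopf's lemma give
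$\partial_2V_{e_2}>0$ on $\{y_2=0\}$. On the line $y_2=s=0$ the determinant
equals $(1-\cos y_1+\sin y_1)\,\partial_2V_{e_2}$, which changes sign at
$y_1=0$.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For $n=2,3$ take the matrices just constructed. For $n>3$ take
$\operatorname{diag}(A,I_{n-3})$, with $A$ from
Section~\ref{sec:elliptic-example}. In each case the hypothesis of
Theorem~\ref{thm:rate}(i) holds. That hypothesis is preserved by linear
changes of the space variables, and one such change achieves (A4).
\end{proof}

For $n\ge3$, every cell contains a piece of $\{\nabla V=0\}$ of the same
positive $\mathcal H^{n-2}$ measure. This gives the bound
$c\eps^{-n}\eps^{n-2}$ stated after Theorem~\ref{thm:examples}.

\subsection{Irrational slopes}

\begin{lemma}\label{lem:irrational}
If $\xi\ne0$ is not rational, then for every $b\in\R$,
\[
\mathfrak h(S(V_\xi-b)\cap\overline{Q_R})=o(R^{n+1})\qquad(R\to\infty).
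\]
\end{lemma}

\begin{proof}
Write $V=V_\xi$ and $\psi(b)=\mathfrak h(S(V-b)\cap Y)$. The function
$\psi$ is bounded and has compact support. It is upper semicontinuous,
because an open cover of $S(V-b)\cap Y$ also covers $S(V-b')\cap Y$ for
$b'$ near $b$.

We first show that $\int\psi=0$. Let $X=\{\nabla V=0\}\cap Y$ and
$g=|\nabla^2V|+|\partial_sV|$, and fix $p>n+2$. By (A2) and the
$W^{2,1}_p$ estimate, $g\in L^p_{\rm loc}$. Almost everywhere on $X$ we
have $\nabla^2V=0$, and then $\partial_sV=0$ by the equation. For
$\zeta\in X$, the parabolic Poincar\'e and Sobolev inequalities give
\[
\osc_{Q(\zeta,r)}V\le Cr^{2-(n+2)/p}\|g\|_{L^p(Q(\zeta,r))}.
\]
Cover $X$ by cylinders $Q^i$ of radius $r$, centered in $X$ and with
bounded overlap. Then $\psi\le\sum_ir^n\mathbf 1_{V(Q^i)}$. By H\"older's
inequality,
\[
\int\psi\le C\sum_i|Q^i|^{1-1/p}\|g\|_{L^p(Q^i)}
\le C\|g\|_{L^p(Q(X,r))}\longrightarrow0\qquad(r\to0).
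\]

Put $\beta_i=\xi\cdot\ell_i$. After relabeling, $\beta_1\ne0$ and
$\beta_2/\beta_1$ is irrational. The function
$\Psi(b)=\sum_{k\in\Z}\psi(b-k\beta_1)$ on $\R/\beta_1\Z$ is bounded and
upper semicontinuous, with integral zero. So it has continuous majorants of
arbitrarily small integral. By Weyl's theorem, its averages along long
orbits of the rotation by $\beta_2$ tend to zero, uniformly in the starting
point. Since $V(y+\ell,s+kT)=V(y,s)+\xi\cdot\ell$, summation over the cells
that meet $\overline{Q_R}$ gives
\[
\mathfrak h(S(V-b)\cap\overline{Q_R})\le
CR^2\sum_{|k_2|,\dots,|k_n|\le CR}
\Psi\Bigl(b-\sum_{i\ge2}k_i\beta_i\Bigr)=o(R^{n+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\textup{(ii)}]
Fix $\tau>0$ and put $C_0=2+2\sup|\chi|$. The functions
$W=V_\xi(\zeta+\cdot)-V_\xi(\zeta)$, with $\zeta\in\R^{n+1}$ and $|\xi|=1$,
form a compact family for locally uniform convergence of $W$ and
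$\nabla W$. By the hypothesis and Lemma~\ref{lem:irrational}, each $W$
admits a radius $R\ge20C_0$ with
$\mathfrak h(S(W)\cap\overline{Q_R})<\tau R^{n+1}$. This inequality
survives perturbations that are small on $\overline{Q_R}$ together with
their gradients. By compactness, there is $\gamma>0$ such that
\eqref{eq:near-plane} implies
\begin{equation}\label{eq:small-content}
\mathfrak h(S(U)\cap Q(\zeta,R))<\tau R^{n+1}
\qquad\text{for some }R=R(\zeta)\in[20C_0,1/\gamma].
\end{equation}

Apply Theorem~\ref{thm:structure} with this $\gamma$, and let
$\eps<\gamma/2$. By the Vitali lemma, the rescaled set $E''$ is covered by
cylinders $Q(\zeta_i,R_i)$ as in \eqref{eq:small-content}, with the
$Q(\zeta_i,R_i/5)$ disjoint. Let $\xi_i$ be the slope attached to
$\zeta_i$. By \eqref{eq:near-plane}, $U$ changes sign on each segment of
length $2C_0$ that is parallel to $\xi_i$ and has its midpoint in
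$(\zeta_i+\xi_i^\perp\times\R)\cap Q(\zeta_i,R_i/10)$. Thus
$Q(Z(U)\cap Q_{1/\eps},1)$ occupies volume at least $cR_i^{n+1}$ in
$Q(\zeta_i,R_i/5)$. By \eqref{eq:nodal-large},
$\sum_iR_i^{n+1}\le C\eps^{-n-1}$.

By Proposition~\ref{prop:micro}, the $\HP^n$ measure of a subset of
$E_\eps$ is at most $C\eps^n$ times the content $\mathfrak h$ of its
rescaling. Therefore
\[
\HP^n(E_\eps)\le\HP^n(E')+C\eps^n\tau\sum_iR_i^{n+1}
\le C(\gamma)+C\tau\eps^{-1}.
\]
The last constant does not depend on $\tau$, which was arbitrary.
\end{proof}

\section{Nondegeneracy of finite order}\label{sec:smooth}

In this section $n\ge2$ and $k\ge2$, and all coefficients are smooth. We
write $j^k=j^k_0$.

\subsection{Jets at singular points}

\begin{lemma}\label{lem:formal}
Let $a(0)>0$, $f(0)=0$ and $\nabla f(0)\ne0$. Then
$\ord L_a(f^2\varphi)=\ord\varphi$ at the origin for every nonzero
polynomial $\varphi$. Consequently $\varphi\mapsto j^iL_a(f^2\varphi)$ is
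an automorphism of $J^i$ for every $i\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi_d$ be the lowest homogeneous part of $\varphi$, and let
$l=\nabla f(0)\cdot y$. Up to terms of order greater than $d$,
$L_a(f^2\varphi)$ equals $L_{a(0)}(l^2\varphi_d)$. Write
$l^2\varphi_d=l^qW$ with $q\ge2$ and $l\nmid W$. Modulo $l^{q-1}$,
\[
L_{a(0)}(l^qW)\equiv-q(q-1)\,(a(0)\nabla l\cdot\nabla l)\,l^{q-2}W
\not\equiv0.\qedhere
\]
\end{proof}

Taking $f=y_1$, we see that the linear equations for $p$ that define
$\mathcal E_k$ have full rank. So $\mathcal E_k$ is a smooth vector bundle
over the open set of admissible jets $a$.

\begin{lemma}\label{lem:codimension}
The set $\Sigma_k$ is a finite union of smooth submanifolds of
$\mathcal E_k$ of codimension at least $\lfloor k/2\rfloor+2$.
\end{lemma}

\begin{proof}
The set $\mathcal C_k$ is semialgebraic by the Tarski--Seidenberg theorem.
Its closure is semialgebraic of the same dimension, and hence a finite
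union of submanifolds \cite[Chapter~2]{BCR}. It is therefore enough to
bound the codimension of $\mathcal C_k$ in each fiber.

Let $d_k=\dim J^k$, and let $d_k'=d_k-d_{k-1}$ be the corresponding
dimension with one space variable fewer. The fiber of $\mathcal E_k$ over
$a$ has dimension $d_k-1-d_{k-2}=d_k'+d_{k-1}'-1$. In a crossing $fg$ we
may move a unit from $f$ to $g$ and assume that $f=y_i-\psi$ for some $i$,
where $\psi$ is independent of $y_i$. The jet $j^k(fg)$ depends only on
$j^{k-1}\psi$ and $j^{k-1}g$. The first ranges over a space of dimension
$d_{k-1}'-1$. The second vanishes at $0$ and solves the linear system
$j^{k-2}L_a(fg)=0$. Testing with $g=f\varphi$ and using
Lemma~\ref{lem:formal}, we see that this system has rank $d_{k-2}$. So
$j^{k-1}g$ also ranges over a space of dimension $d_{k-1}'-1$. The
codimension is thus at least $d_k'-d_{k-1}'+1$. Finally, $d_k'-d_{k-1}'$
counts the monomials of degree $k$ in $s$ and $n-1\ge1$ space variables,
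and there are at least $\lfloor k/2\rfloor+1$ of them.
\end{proof}

\begin{lemma}\label{lem:typical}
If $L_Aw=0$ in an open set, then $(j^k_\zeta A,j^k_\zeta w)\in\Sigma_k$ for
$\HP^n$-almost every $\zeta\in S(w)$.
\end{lemma}

\begin{proof}
\emph{Step 1. A sufficient condition.}
Suppose that near $\zeta$,
\begin{equation}\label{eq:quadratic}
w=\sum_{i,j=1}^2c_{ij}f_if_j+w_\infty.
\end{equation}
Here $c=(c_{ij})$ is smooth and symmetric, $w_\infty$ vanishes to infinite
order at $\zeta$, and $f_1,f_2$ vanish at $\zeta$ and have independent
spatial gradients. We show that the conclusion holds at $\zeta$, which we
take as the origin.

The matrix $G=(A\nabla f_i\cdot\nabla f_j)(0)$ is positive definite, and
$L_Aw(0)=0$ says that $\operatorname{tr}(Gc(0))=0$. Choose a constant
symmetric matrix $b\ne0$ with $\operatorname{tr}(Gb)=0$. By
Lemma~\ref{lem:formal} there is a polynomial $\varphi$ with $\varphi(0)=0$
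such that $q=\sum b_{ij}f_if_j+f_1^2\varphi$ satisfies $j^{k-2}L_Aq=0$. For
small $\tau\ne0$, the matrix $c(0)+\tau b$ is nonzero and
$\operatorname{tr}(G(c(0)+\tau b))=0$. Hence its determinant is negative. A
smooth family of binary quadratic forms with negative determinant factors
locally into two independent linear forms, smoothly in the parameter.
Therefore $w-w_\infty+\tau q$ has a crossing at $0$, and
$(j^kA,j^k(w+\tau q))\in\mathcal C_k$. Now let $\tau\to0$.

\emph{Step 2. The condition holds almost everywhere.}
It holds trivially at zeros of infinite order. Let $S_d$ be the set where
$w$ has order exactly $d$, with $2\le d<\infty$. It suffices to work in a
small neighborhood of a point $\zeta\in S_d$. The lowest homogeneous part
$P$ of $w$ at $\zeta$ is $A(\zeta)$-caloric, so $P(\cdot,0)\not\equiv0$.
Consider the linear forms $\partial_y^\alpha P$ with $|\alpha|=d-1$.

Suppose that two of them are independent, and let $f_1,f_2$ be the
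corresponding derivatives of $w$. Near $\zeta$ the set $S_d$ lies in
$\Gamma=\{f_1=f_2=0\}$. Complete $f_1,f_2$ to a coordinate system by adding
$s$ and $n-2$ of the space variables. The resulting parametrization of
$\Gamma$ by an open subset of $\R^{n-2}\times\R$ is locally Lipschitz for
the parabolic distances. It thus maps Lebesgue null sets to $\HP^n$-null
sets. Hence $\HP^n$-almost every point of $S_d$ near $\zeta$ is a Lebesgue
density point of $S_d$ in $\Gamma$. At such a point the smooth functions
$w|_\Gamma$ and $(\nabla w)|_\Gamma$ vanish to infinite order. Taylor's
formula in $(f_1,f_2)$ then gives \eqref{eq:quadratic}.

In the remaining case, after a rotation, $P(y,0)=c_0y_1^d$ with $c_0\ne0$.
Let $\psi=\partial_1^{d-2}w$. Both $\psi$ and $\nabla\psi$ vanish on $S_d$,
whereas
\[
\partial_1^2\psi(\zeta)=c_0\,d!\ne0,\qquad
\partial_s\psi(\zeta)=c_0\,d!\,A_{11}(\zeta)\ne0.
\]
Let $(y,s)$ and $(y',s')$ be points of $S_d$ near $\zeta$. Taylor's formula
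for $\psi$ gives $|s-s'|\le C|y-y'|^2$. Taylor's formula for
$\partial_1\psi$ then gives $|y_1-y_1'|\le C\sum_{i\ge2}|y_i-y_i'|$. So
near $\zeta$ the set $S_d$ is a $d_P$-Lipschitz image of a subset of
$\R^{n-1}$, and it is $\HP^n$-null.
\end{proof}

\subsection{Perturbation of the coefficients}

\begin{lemma}\label{lem:submersion}
Let $A\in\mathcal A$. There is a neighborhood $\mathcal O$ of zero in a
finite-dimensional space of smooth periodic symmetric matrices such that,
for all $\zeta\in\T$ and $|\xi|=1$, the map $B\mapsto\Phi_k(A+B,\zeta,\xi)$
is a submersion from $\mathcal O$ to $\mathcal E_k$.
\end{lemma}

\begin{proof}
By the energy identity and Schauder theory, $L_A$ is invertible on smooth
functions of mean zero on $\T$, and the correctors depend smoothly on
parameters in $A$. The derivative of $V_\xi$ in the direction $B$ is
\[
\dot V_B=L_A^{-1}\dv(B\nabla V_\xi).
\]
Surjectivity of a differential is an open condition, and
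$\T\times\mathbb S^{n-1}$ is compact. So it suffices to prove surjectivity
at $B=0$ for a fixed pair $(\zeta,\xi)$, with all smooth directions
allowed. The jet $j^k_\zeta B$ can be prescribed freely. It remains to show
that the jets $j^k_\zeta(\dot V_B-\dot V_B(\zeta))$, for $B$ vanishing near
$\zeta$, fill the fiber of $\mathcal E_k$ over $j^k_\zeta A$.

Let $\nu$ be a linear functional on $J^k$ that annihilates these jets and
the constants. We must show that it annihilates the fiber. Regard $\nu$ as
a distribution on $\T$ supported at $\zeta$. Define a distribution $\phi$
by $\phi(f)=\nu(L_A^{-1}(f-\langle f\rangle))$, where $\langle f\rangle$ is
the mean of $f$. Then $L_A^*\phi=\nu$, so $\phi$ is smooth away from
$\zeta$. For every symmetric $B$ vanishing near $\zeta$,
\[
0=\nu(\dot V_B)=-\int_\T B\nabla V_\xi\cdot\nabla\phi.
\]
Thus the symmetric product of $\nabla V_\xi$ and $\nabla\phi$ is zero on
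$\T\setminus\{\zeta\}$. This forces $\nabla\phi=0$ wherever
$\nabla V_\xi\ne0$.

The set $\{\nabla V_\xi\ne0\}$ is dense. Otherwise some $V_\xi-b$ would
vanish on a ball in a time slice. By the rescaled form of (L1), it would
vanish on the whole slice, contradicting $\xi\ne0$. So $\nabla\phi=0$ on
$\T\setminus\{\zeta\}$, and the equation gives $\partial_s\phi=0$ there.
Hence $\phi$ is a constant plus a distribution $\phi_0$ supported at
$\zeta$, and $\nu(w)=\phi_0(L_Aw)$ for all smooth $w$. If $p$ lies in the
fiber, Lemma~\ref{lem:formal} lets us add terms of degree greater than $k$
to $p$ so that $L_Ap$ vanishes at $\zeta$ to any prescribed order. Since
$\phi_0$ has finite order, $\nu(p)=0$.
\end{proof}

The next lemma turns the jet of a crossing into an actual crossing.

\begin{lemma}\label{lem:surgery}
Suppose that $\Phi_k(A,\zeta,\xi)\in\mathcal C_k$. For small $\rho>0$ there
is $A_\rho\in\mathcal A$ with
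\[
|\partial^\alpha(A_\rho-A)|\le C_\alpha\rho^{k-1-[\alpha]}
\qquad\text{for all }\alpha,
\]
whose corrected plane of slope $\xi$, minus a constant, has a crossing at
$\zeta$.
\end{lemma}

\begin{proof}
Take $\zeta=0$. Put $V=V_\xi-V_\xi(0)$, and let $fg$ be a crossing with
$j^k(fg)=j^kV$. After a rotation, $j^2V=c_1y_1^2-c_2y_2^2$ with
$c_1,c_2>0$. Call a family of functions \emph{small} if each derivative is
$O(\rho^{k-1})$ on compact sets. Set
\[
a=T_{0,\rho}A,\qquad W_0=\rho^{-2}T_{0,\rho}V,\qquad
e_0=\rho^{-2}T_{0,\rho}(fg-V).
\]
Then $L_aW_0=0$, $W_0\to j^2V$ in $C^\infty_{\rm loc}$, and $e_0$ is small.
Choose $\eta\in C_c^\infty((-1,1)^{n+1})$ equal to one near $0$, and
$\theta\in C_c^\infty((-1,1)^n\setminus\{0\})$ with integral one. Define
\[
e=\eta e_0-\theta(y)\int(\eta e_0)(y',s)\dd y',\qquad
W=W_0+e,\qquad F=L_aW=L_ae.
\]
The function $W$ has a crossing at $0$. The error $F$ is small, is
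supported in $(-1,1)^{n+1}$, and has integral zero on each time slice. We
construct a small, compactly supported, symmetric $B$ with
$\dv(B\nabla W)=F$.

In $(-4,4)^{n+1}$ the set $\{\partial_1W=0\}$ is a graph
$y_1=\psi(y_2,\dots,y_n,s)$, where $\psi\to0$ smoothly as $\rho\to0$.
Moreover $\partial_1W/(y_1-\psi)\to2c_1$ smoothly. Let
$I=\int_\psi^{y_1}F\dd y_1$. This function is divisible by $y_1-\psi$, so
$I/\partial_1W$ is smooth and small. Choose
$\eta_1\in C_c^\infty((-2,2))$ equal to one on $[-1,1]$, and set
\[
B_1=\eta_1(y_1)\frac I{\partial_1W}\,e_1\otimes e_1,\qquad
F_1=F-\dv(B_1\nabla W)=-\eta_1'(y_1)I.
\]
On each time slice, $F_1$ has integral zero and is supported in a fixed
compact subset of the connected domain
\[
\Omega=\{1/2<|(y_1,y_2)|<3\}\times(-2,2)^{n-2}.
\]
The Bogovski\u\i\ operator \cite[Section~III.3]{Galdi} is a linear right
inverse of the divergence on functions of mean zero. It preserves
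$C_c^\infty(\Omega)$ and is bounded in all Sobolev norms. Applying it on
each slice, we find a small field $G$, supported in
$\overline\Omega\times[-1,1]$, with $\dv G=F_1$. On that set $p=\nabla W$
is bounded away from zero. The symmetric matrix
\[
B_2=\frac{G\otimes p+p\otimes G}{|p|^2}
-\frac{(G\cdot p)\,p\otimes p}{|p|^4}
\]
is therefore small, and $B_2\nabla W=G$. With $B=B_1+B_2$ we obtain
$L_{a+B}W=0$.

Undo the scaling, and repeat the modifications of $A$ and $V$ periodically.
The new solution differs from $\xi\cdot y$ by a periodic function. Up to a
constant, it is the corrected plane of the new matrix $A_\rho$.
\end{proof}

\subsection{The uniform Hausdorff estimate}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Each condition (A5$_k$) is open in $\mathcal A$, since $\Phi_k$ is
continuous, $\Sigma_k$ is closed and $\T\times\mathbb S^{n-1}$ is compact.

(i) We may assume $k\ge2$. The compact set
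$\Phi_k(A,\T,\mathbb S^{n-1})\subset\mathcal E_k$ has positive distance
from $\Sigma_k$. Apply Theorem~\ref{thm:structure}. At a point of $E''$,
interior estimates and \eqref{eq:near-plane} show that
$(j^k_\zeta A,j^k_\zeta U/|\xi|)$ lies within $C\gamma$ of this compact
set. The set $\Sigma_k$ is invariant under multiplication of $p$ by a
nonzero constant. So for a fixed small $\gamma$, we have
$(j^k_\zeta A,j^k_\zeta U)\notin\Sigma_k$ at all points of $E''$. By
Lemma~\ref{lem:typical}, $\HP^n(E'')=0$. Now \eqref{eq:good-part} gives
\eqref{eq:H}.

(ii) Let $k=4n$, and let $\mathcal O$ be as in Lemma~\ref{lem:submersion}.
By Lemma~\ref{lem:codimension}, the triples $(B,\zeta,\xi)$ with
$\Phi_k(A+B,\zeta,\xi)\in\Sigma_k$ form a finite union of submanifolds of
$\mathcal O\times\T\times\mathbb S^{n-1}$ of codimension at least $2n+2$.
Since $\dim(\T\times\mathbb S^{n-1})=2n$, their projection to $\mathcal O$
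has measure zero. Thus $A+B$ satisfies (A5$_{4n}$) for almost every
$B\in\mathcal O$.

In Section~\ref{sec:planar-example} we found a matrix for which
$\det(I+\nabla\chi)$ changes sign. Adding dummy variables and changing $y$
and $s$ linearly, we obtain such a matrix in $\mathcal A$. The sign change
persists on a neighborhood, and (A5) fails there.

(iii) Fix $k\ge2$, and choose $(\zeta,\xi)$ with
$\Phi_k(A,\zeta,\xi)\in\Sigma_k$. Rational slopes are dense in
$\mathbb S^{n-1}$, and $\mathcal C_k$ is dense in $\Sigma_k$. By
Lemma~\ref{lem:submersion} and the implicit function theorem, there are
$A'$ arbitrarily close to $A$ in $\mathcal A$ and a rational $\xi'$ with
$\Phi_k(A',\zeta,\xi')\in\mathcal C_k$. Apply Lemma~\ref{lem:surgery} to
$A'$. Then $\partial^\alpha A'_\rho\to\partial^\alpha A'$ uniformly for
$[\alpha]\le k-2$. The singular set of a crossing $fg$ contains
$\{f=g=0\}$. This is locally a graph over $s$ and $n-2$ space variables, so
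it has positive $\HP^n$ measure. Hence Theorem~\ref{thm:rate}(i) applies to
$A'_\rho$. Since $k$ is arbitrary, such matrices approximate $A$ in
$\mathcal A$. The stated equivalence follows from this, from (i), and from
openness.

(iv) Condition (A5) is open, and it implies \eqref{eq:M} by
Theorem~\ref{thm:structure}. Conversely, suppose that
$\nabla V_\xi(\zeta)=0$ for some $\zeta$ and some unit vector $\xi$. As in
(iii), there are $A'$ arbitrarily close to $A$ and a rational $\xi'$ with
$\Phi_2(A',\zeta,\xi')=\Phi_2(A,\zeta,\xi)$. The corrected plane of $A'$
with slope $\xi'$ then has a critical point. By \eqref{eq:one-point}, the
associated solutions satisfy $|Q(E_\eps,\eps)|\ge c\eps$. So \eqref{eq:M}
fails for $A'$.
\end{proof}

\appendix
\section{Caloric polynomials and finite multiplicity}\label{sec:appendix}

The orthogonality argument in the first lemma adapts the proof, due to
Brelot and Choquet \cite{BC}, that a harmonic polynomial has no nonconstant
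nonnegative factor.

\begin{lemma}\label{lem:polynomials}
Let $P$ be an $a$-caloric polynomial of degree $d\ge1$, where $a>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item If $P$ is homogeneous and $P(h,0)\ne0$, then $h\cdot\nabla P$ is
nonzero and has no nonconstant factor in common with $P$.
\item The set $\Reg P$ is nonempty.
\item If $d\ge2$, then $\Reg\bigl(P(x,t),P(x+h,t)\bigr)\ne\varnothing$ for
all $h$ in a nonempty open subset of $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a linear change of variables we take $a=I$. As $R\to\infty$,
$R^{-d}T_{0,R}P$ tends to the top homogeneous part of $P$, and regular
zeros persist under small perturbations. So we may assume throughout that
$P$ is homogeneous.

The polynomial $H=P(\cdot,-1)$ has degree $d$ and satisfies
$x\cdot\nabla H-2\Delta H=dH$. It is therefore orthogonal in
$L^2(e^{-|x|^2/4}\dd x)$ to all polynomials of lower degree. Consequently,
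\begin{equation}\label{eq:sign}
Hg\ \text{changes sign whenever }g\not\equiv0\text{ and }\deg g<d.
\end{equation}
If $H=f^2g$ with $f$ nonconstant, then $Hg\ge0$, contrary to
\eqref{eq:sign}. Thus $H$ is squarefree.

For (i), Euler's identity gives $h\cdot\nabla P(h,0)=dP(h,0)\ne0$. Let $f$
be an irreducible factor of $P$. It is homogeneous and $f(h,0)\ne0$. So
$h\cdot\nabla f$ is nonzero, and it has lower degree than $f$. If $f$
divided $h\cdot\nabla P$, the product rule would give $f^2\mid P$. Since
$f(\cdot,-1)$ is nonconstant, this is impossible.

As $H$ is squarefree, the algebraic set $\{H=0,\nabla H=0\}$ has dimension
at most $n-2$. It does not disconnect $\R^n$ or any open half-space. By
\eqref{eq:sign} with $g=1$, the polynomial $H$ therefore has a zero $x_1$
with $\nabla H(x_1)\ne0$. This proves (ii).

Let $d\ge2$ and $l(x)=\nabla H(x_1)\cdot(x-x_1)$. Suppose that all regular
zeros of $H$ lie in $\{l=0\}$. Then $H$ has constant sign on each side of
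this hyperplane, so $H$ or $Hl$ has constant sign on $\R^n$. This
contradicts \eqref{eq:sign}. Hence there is a regular zero $x_2$ with
$l(x_2)\ne0$. By Euler's identity, the space-time gradient of $P$ at
$(x_i,-1)$ is
\[
\bigl(\nabla H(x_i),\ \tfrac12x_i\cdot\nabla H(x_i)\bigr).
\]
If these two vectors were proportional, we would have $l(x_2)=0$. So (iii)
holds for $h=x_2-x_1$, and hence for all nearby $h$.
\end{proof}

The second lemma is a form of the slicing argument of \cite{HHL,HHHON}. We
prove it in the generality needed in Section~\ref{sec:nonflat}.

\begin{lemma}\label{lem:area}
Let $D\ge2$ and $p\in\{1,2\}$. Let $F$ be a smooth map from a neighborhood
of $0\in\R^D$ to $\R^p$. Assume that the Taylor series of its components
are nonzero and, if $p=2$, have no common nonunit factor. Then there is an
integer $q$ with the following property. If $F_j\to F$ in $C^q$ near $0$,
then some neighborhood $O$ of $0$ satisfies
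\[
\limsup_{j\to\infty}\mathcal H^{D-p}(\Reg F_j\cap O)<\infty.
\]
\end{lemma}

\begin{proof}
We may assume that $F(0)=0$.

\emph{Step 1. Coordinates.}
The ring of formal power series is factorial, so the ideal $\mathfrak a$
generated by the Taylor series of the components has height $p$. Choose
independent linear forms $x_1,\dots,x_D$ one after another. Require $x_i$
to avoid all nonmaximal minimal primes of the ideals
$\mathfrak a+(x_j:j\in E)$, for $E\subset\{1,\dots,i-1\}$. This is
possible, because each of these finitely many primes contains only a proper
subspace of the linear forms. Each added form lowers the dimension of the
quotient ring, as long as that dimension is positive. Hence $\mathfrak a$
together with any $D-p$ of the coordinates generates an ideal containing a
power of the maximal ideal. In other words, there is $\mu\ge1$ such that
for every coordinate $p$-plane $\Pi$, the Taylor series of $F|_\Pi$
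generate an ideal containing all monomials $y^\alpha$ with
$|\alpha|\ge\mu$. Let $q$ exceed the number of monomials on $\R^p$ with
$|\alpha|<\mu$.

\emph{Step 2. Interpolation.}
Let $y^1,\dots,y^q\in B_\rho\subset\R^p$, with $\rho\le1$, and let
$\varphi\in C^{q-1}(B_\rho)$. Then $\varphi$ agrees at these points with a
polynomial of ordinary degree less than $q$ whose coefficients are at most
$C_q\|\varphi\|_{C^{q-1}(B_\rho)}$. To see this, write
$\varphi(y)=\varphi(y^1)+\sum_i(y-y^1)_i\varphi_i(y)$ with
$\|\varphi_i\|_{C^{q-2}}\le C\|\varphi\|_{C^{q-1}}$. Then interpolate each
$\varphi_i$ at the other $q-1$ points, by induction.

\emph{Step 3. Counting zeros on slices.}
We claim that for some cube $O$ about $0$ and all large $j$, each plane
parallel to $\Pi$ contains fewer than $q$ zeros of $F_j$ in $O$. Suppose
not. Restricting to such planes along a subsequence, we get maps
$G_j\to F|_\Pi$ in $C^{q-1}$ with $q$ distinct zeros in $B_{\rho_j}$, where
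$\rho_j\to0$. Let $\nu_j$ be a nonzero combination of the Dirac masses at
these zeros that annihilates $y^\alpha$ for $|\alpha|<\mu$. By Step~2 we
can normalize it so that
\[
\max_{|\alpha|<q}|\nu_j(y^\alpha)|=1,\qquad
|\nu_j(\varphi)|\le C\|\varphi\|_{C^{q-1}(B_{\rho_j})}.
\]
For $|\alpha|\ge\mu$, Step~1 gives a polynomial vector $c_\alpha$ with
$y^\alpha-c_\alpha\cdot F|_\Pi=O(|y|^q)$. Therefore
\[
|\nu_j(y^\alpha)|=|\nu_j(y^\alpha-c_\alpha\cdot G_j)|
\le C\|y^\alpha-c_\alpha\cdot G_j\|_{C^{q-1}(B_{\rho_j})}\longrightarrow0.
\]
This contradicts the normalization and proves the claim.

The set $\Reg F_j$ is a $C^1$ submanifold of dimension $D-p$. By the area
formula, its measure in $O$ is at most a constant times the sum of the
measures of its coordinate projections, counted with multiplicity. The
claim bounds these multiplicities.
\end{proof}

\end{document}
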